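\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{^{\intercal}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\title{A Characterization of Persistent Convex Relaxations for the Stable Set Problem and Quadratic Binary Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

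\begin{abstract}
A relaxation of a binary optimization problem is \emph{persistent} if variables that are integral in an optimal solution can always be fixed. Rodr\'iguez-Heck, Stickler, Walter and Weltge showed that, under three structural conditions, the only persistent LP formulations of the stable set problem are the edge relaxation and the stable set polytope. We characterize the persistent convex formulations, polyhedral or not, assuming only compatibility with $1$-sums. Apart from an explicit one-parameter family, they are exactly those for which rounding any optimal solution at fixed thresholds yields an autarky. We prove the corresponding theorem for quadratic binary programming, which answers the question of these authors about relaxations tighter than McCormick's. It also follows that no fixed level of the Lasserre hierarchy for stable sets is persistent.
\end{abstract}

\section{Introduction}

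Let $G$ be a finite simple graph with node set $V(G)$ and edge set $E(G)$. We consider two problems of the form $\max\{c\tr y \mid y\in X(G)\}$. In the \emph{stable set problem}, $X(G)\subseteq\{0,1\}^{V(G)}$ consists of the characteristic vectors of stable sets. In \emph{quadratic binary programming} (QBP), $X(G)$ consists of all $y\in\{0,1\}^{V(G)\cup E(G)}$ with $y_{uv}=y_uy_v$ for every edge $uv$. In both cases a point of $X(G)$ is determined by its node coordinates, and $P(G):=\conv X(G)$ is full-dimensional.

The standard relaxation $L(G)$ is defined by the bounds $0\le x_v\le1$ for all nodes and, for every edge $uv$, by
\begin{align*}
 &x_u+x_v\le1 &&\text{(stable set: the \emph{edge relaxation})},\\
 &x_{uv}\ge0,\quad x_{uv}\ge x_u+x_v-1,\quad x_{uv}\le x_u,\quad x_{uv}\le x_v &&\text{(QBP: the \emph{McCormick relaxation})}.
\end{align*}
We write $\opt(K,c)$ for the set of maximizers of $c\tr x$ over $K$.

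\begin{definition}[Persistency]
A compact convex set $K\supseteq X(G)$ is \emph{persistent} if for every $c$ and every $x\in\opt(K,c)$ there is $y\in\opt(X(G),c)$ with $y_v=x_v$ for all nodes $v$ with $x_v\in\{0,1\}$.
\end{definition}

\begin{proposition}[Nemhauser and Trotter~\cite{NT}; Hammer, Hansen and Simeone~\cite{HHS}]\label{prop:NT}
For both problems, $L(G)$ is persistent for every graph $G$.
\end{proposition}

The usual proof gives more. If \emph{any} feasible solution is overwritten with the integral part of $x$, it stays feasible and does not get worse. A partial assignment with this property is called an \emph{autarky}; see~\cite{BH}. Kolmogorov~\cite{Kol} showed that all totally half-integral relaxations of pseudo-Boolean functions produce autarkies. Kimura and Nakayama~\cite{KN} extended persistency to integer programs with two unit coefficients per inequality. Tighter relaxations need not be persistent, and for them Adams, Lassiter and Sherali~\cite{ALS} and Shekhovtsov~\cite{She} gave sufficient conditions under which particular variables can be fixed; see also~\cite{NA}.

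The work closest to ours is that of Rodr\'iguez-Heck, Stickler, Walter and Weltge~\cite{RSWW}. They proved that a polyhedral stable set formulation satisfying three conditions, (A)--(C), is persistent on all graphs only if it is $L$ or $P$. Condition (A) requires every inequality to come from a facet of a stable set polytope. It excludes semidefinite relaxations, and they showed by an example that further persistent formulations appear without it. They mentioned nonlinear relaxations as a direction for further study and left the analogous statement for QBP as an open problem. This leads to the following question.

\begin{center}
\emph{Which convex formulations of these two problems are persistent on all graphs?}
\end{center}

We answer it for all formulations that are compatible with $1$-sums, a property implied by (A)--(C). With explicit exceptions, which are $P$ and, for stable sets, its Minkowski averages with the cube, autarky is the only possible reason for persistency. This contains the theorem of~\cite{RSWW}, solves the open problem for QBP, and applies to semidefinite relaxations. The idea of attaching, by $1$-sums, graphs on which the relaxation and the integer problem disagree is taken from~\cite{RSWW}. What is new is that we use all such graphs at once and extract two thresholds from them.

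\paragraph{Outline.}
Section~\ref{sec:form} introduces formulations and the autarky property. Section~\ref{sec:results} states the characterization and derives its consequences, and Section~\ref{sec:proof} proves it. Section~\ref{sec:nec} shows that neither the exceptions nor the hypothesis can be omitted. Section~\ref{sec:concl} lists open questions.

\section{Convex formulations}\label{sec:form}

A \emph{formulation} $R$ assigns to every graph $G$, compatibly with isomorphisms, a compact convex set $R(G)$ whose node coordinates lie in $[0,1]$ and whose points with binary node coordinates are exactly those of $X(G)$. We call $R$ persistent if every $R(G)$ is, and write $R\equiv R'$ if $R(G)=R'(G)$ for all $G$. Statements that do not name a problem refer to both.

\paragraph{Condition (S).}
A graph $G$ is the \emph{$1$-sum} of $G_1$ and $G_2$ if it is their union and they have exactly one node in common. Our only standing hypothesis is that, for every such $1$-sum,
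\begin{equation}
 R(G)=\{x \mid x|_{G_1}\in R(G_1)\text{ and }x|_{G_2}\in R(G_2)\}. \tag{S}
\end{equation}

\paragraph{Conditions (A)--(C).}
For comparison, we state the conditions of~\cite{RSWW} in a form that covers both problems. They concern polyhedral formulations. In the stable set case, \emph{subgraph} always means induced subgraph.
\begin{itemize}
\item[(A)] Every facet-defining inequality of $R(G)$ defines a facet of $P(H)$ for some subgraph $H$ of $G$.
\item[(B)] Every such inequality is valid for $R(G')$ for each induced subgraph $G'$ that contains its support.\footnote{This is how (B) is described and used in~\cite{RSWW}. The displayed version there mentions only the graph induced by the support, which is too weak. The stable set formulation that equals $L$ on $K_4$ minus an edge, and $P$ on all other graphs, satisfies that version as well as (A) and (C), and is persistent.}
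\item[(C)] The inclusion ``$\subseteq$'' in (S) holds.
\end{itemize}

\paragraph{Autarkic formulations.}
A \emph{window} is a nonempty interval $W\subseteq(0,1)$, possibly a single point. Given $W$, a point $x\in R(G)$ and $y\in X(G)$, define $y^x$ by
\[
 y^x_v:=\begin{cases}0&\text{if $x_v$ lies below $W$},\\ y_v&\text{if $x_v\in W$},\\ 1&\text{if $x_v$ lies above $W$}.\end{cases}
\]
For QBP, the edge coordinates of $y^x$ are the corresponding products.

\begin{definition}
The set $R(G)$ is \emph{$W$-autarkic} if
\[
 y^x\in X(G)\quad\text{and}\quad c\tr y^x\ge c\tr y\qquad\text{for all $c$, all $x\in\opt(R(G),c)$ and all $y\in X(G)$}.
\]
The formulation $R$ is \emph{autarkic} if there is one window $W$ such that every $R(G)$ is $W$-autarkic.
\end{definition}

For a polytope, the second requirement can be tested one inequality at a time: it suffices to let $c$ range over the normals of the defining inequalities that are tight at $x$. By part~(ii) below, the property can also be tested one block of the graph at a time.

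\begin{proposition}\label{prop:obs}\leavevmode
\begin{enumerate}
\item $L$ and $P$ satisfy (S), and (A)--(C) imply (S).
\item If $R(G_1)$ and $R(G_2)$ are $W$-autarkic, then so is the right-hand side of (S).
\item If $P(K_2)$ is $W$-autarkic, then $W=1-W$. In particular, $\frac12\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be the common node of $G_1$ and $G_2$.

(i) The claim for $L$ is clear. For $P$, two distributions on $X(G_1)$ and $X(G_2)$ with the same marginal at $v$ can be combined by making them independent given $y_v$. So a facet of $P(H)$, for a subgraph $H$ of the $1$-sum, involves only one of $G_1$, $G_2$. Hence (A) and (B) give ``$\supseteq$'' in (S), as in~\cite{RSWW}.

(ii) Let $x$ be $c$-optimal and write $c=c^1+c^2$ with $c^i$ supported on $G_i$. The functions $f_i(t):=\max\{(c^i)\tr\xi\mid\xi\in R(G_i),\ \xi_v=t\}$ are finite and concave on $[0,1]$, and $x_v$ maximizes their sum. So for some $s$ it maximizes both $f_1(t)+st$ and $f_2(t)-st$. After moving $s$ from $c^2_v$ to $c^1_v$, each $x|_{G_i}$ is $c^i$-optimal. Now add the two autarky inequalities.

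(iii) On $K_2$ with nodes $u,v$, take the objective $x_u+x_v$ for stable sets and $x_u+x_v-2x_{uv}$ for QBP. The optimal integer points are the two with $y_u\ne y_v$. For $a\in W$, let $x$ be their convex combination with $x_u=a$. If $1-a\notin W$, then for one of the two points $y$ we get $y^x_u=y^x_v$, so $y^x$ is infeasible or worse than $y$.
\end{proof}

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $R$ be a formulation satisfying (S).
\begin{enumerate}
\item For the stable set problem, $R$ is persistent if and only if it is autarkic or there is $\gamma\in[0,1)$ such that
\[
 R(G)=P_\gamma(G):=(1-\gamma)P(G)+\gamma[0,1]^{V(G)}\qquad\text{for all $G$}.
\]
\item For QBP, $R$ is persistent if and only if it is autarkic or $R\equiv P$.
\end{enumerate}
\end{theorem}

If the formulation is exact on a single edge, then $\gamma=0$, and for both problems the theorem reads: \emph{$R$ is persistent if and only if it is autarkic or exact.}

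Sufficiency is easy. If $R$ is autarkic and $x$ and $y$ are optimal, then $y^x$ is optimal and agrees with the integral node coordinates of $x$. An optimal point of $P_\gamma(G)$ has the form $x=(1-\gamma)\pi+\gamma z$ with $\pi\in\opt(P(G),c)$ and $z$ in the cube. Every integral coordinate of $x$ is shared by $\pi$, and hence by every vertex of the smallest face of $P(G)$ containing $\pi$. Necessity is proved in Section~\ref{sec:proof}.

The first consequence is that one nontrivial facet on one graph already destroys persistency, whatever the other constraints are.

\begin{corollary}\label{cor:facet}
Let $R$ satisfy (S) and $R(K_2)=P(K_2)$. Suppose that for some graph $G$ and some subgraph $H$ of $G$, an inequality that defines a facet of $P(H)$ and is not valid for $L(H)$ is valid for $R(G)$. Then $R$ is persistent if and only if $R\equiv P$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $R$ is not autarkic. Suppose that it is. Then its window contains $\frac12$ by Proposition~\ref{prop:obs}(iii).

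Write the inequality as $\sigma(x):=\beta-c\tr x\ge0$. After deleting nodes from $H$, we may assume that it involves every node of $H$, that is, has a nonzero coefficient on the node or on an incident edge. Let $F:=\{y\in X(H)\mid\sigma(y)=0\}$, so that $|F|\ge\dim P(H)$. Since $P(H)\neq L(H)$, the graph $H$ has at least three nodes. We view $X(H)$ as a subset of $X(G)$ by setting the other nodes to $0$.

Let $y,y'\in F$ agree on some node, and let $x$ be their midpoint. It is $c$-optimal in $R(G)$. For $w\in X(H)$, the point $w^x$ is $w$ overwritten with $y$ on the nodes where $y$ and $y'$ agree. By autarky, $0\le\sigma(w^x)\le\sigma(w)$. The function $w\mapsto\sigma(w^x)$ is affine and vanishes on $F$, so it is a multiple of $\sigma$. It does not involve every node, and therefore
\begin{equation}\label{eq:cube}
 \sigma(w^x)=0\qquad\text{for all }w\in X(H).
\end{equation}

For stable sets, \eqref{eq:cube} gives $c_u=0$ whenever $y_u\ne y'_u$, so $y=y'$. Thus any two distinct points of $F$ are complementary, and $|F|\le2<\dim P(H)$, a contradiction.

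For QBP, \eqref{eq:cube} says that $F$ contains the subcube spanned by any two of its points that are not complementary. Some edge $uv$ has $c_{uv}\neq0$, as otherwise the inequality would be valid for $L(H)$. Let $\phi$ flip node $v$. The affine function $\sigma\circ\phi$ is nonnegative on $X(H)$, and its coefficient on $uv$ is opposite to that of $\sigma$. So it is not a multiple of $\sigma$, and there is $y\in F$ with $\phi(y)\notin F$. Any $y'\in F$ with $y'_v\ne y_v$ must then be the complement $\bar y$ of $y$. Such a point exists, because $\sigma$ is not a multiple of $x_v$ or $1-x_v$. Every $y''\in F\setminus\{y,\bar y\}$ has $y''_v=y_v$ and is not complementary to $\bar y$. Hence $\phi(y'')\in F$, which implies $\phi(y'')=\bar y$. Thus $|F|\le3<\dim P(H)$, again a contradiction.
\end{proof}

By Proposition~\ref{prop:obs}(i), the next statement contains the main theorem of~\cite{RSWW} and its counterpart for QBP, which was left open there.

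\begin{corollary}
Let $R$ be a polyhedral formulation of either problem satisfying (A) and (S). Then $R$ is persistent if and only if $R\equiv L$ or $R\equiv P$.
\end{corollary}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:NT}. For necessity, note that if every facet of $R(G)$ is given by one of the inequalities defining $L(G)$, then $R(G)=L(G)$. Indeed, omitting an edge inequality or a McCormick inequality admits a point outside $X(G)$ with binary node coordinates. By (A), this observation applies to $K_2$. If $R\not\equiv P$ is persistent, then by (A) and Corollary~\ref{cor:facet} it applies to every graph.
\end{proof}

\begin{corollary}\label{cor:ex}
None of the following formulations is persistent:
\begin{enumerate}
\item the theta body, and every fixed level of the Lasserre hierarchy for stable sets;
\item the stable set formulation given by nonnegativity and all rank inequalities;
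\item the McCormick relaxation with all triangle inequalities, or with all odd-cycle inequalities;
\item the McCormick relaxation with the constraint that some positive semidefinite matrix $M$, indexed by $\{0\}\cup V(G)$, has $M_{00}=1$, $M_{0v}=M_{vv}=x_v$ for all nodes and $M_{uv}=x_{uv}$ for all edges.
\end{enumerate}
\end{corollary}

\begin{proof}
All of them are exact on $K_2$ and satisfy (S); see Appendix~\ref{app}. Those in (i)--(iii) satisfy a triangle inequality, which defines a facet of $P(K_3)$ and is not valid for $L(K_3)$~\cite{GLS,Pad}. None of them is exact. For (i), this holds because stable set polytopes have no semidefinite lifts of polynomial size~\cite{LRS}. For (ii) it is shown by the $5$-wheel~\cite{GLS}, and for (iii) by $K_4$~\cite{Pad}. So Corollary~\ref{cor:facet} applies.

The formulation in (iv) is not exact, since on $K_3$ it contains the point with $x_v=\frac12$ and $x_{uv}=\frac18$ throughout, which violates $\sum x_v-\sum x_{uv}\le1$. It satisfies the linearization $\sigma\ge0$ of $(y_1+y_2+y_3-1)^2\ge0$. The point $x$ with node coordinates $(\frac12,\frac12,0)$ and edge coordinates $0$ minimizes $\sigma$. For a window containing $\frac12$ and $y$ with node coordinates $(0,0,1)$, we get $\sigma(y^x)=1>0=\sigma(y)$. By Proposition~\ref{prop:obs}(iii), the formulation is not autarkic.
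\end{proof}

\paragraph{Fixing more variables.}
One might expect that an autarkic formulation can never fix a variable that the edge relaxation leaves undecided. This is true for every window except the largest one.

\begin{proposition}\label{prop:more}
Consider the stable set problem.
\begin{enumerate}
\item Let $R$ be autarkic with a window $W\ne(0,1)$, and let $R(G)\subseteq L(G)$ for all $G$. Then for every $x\in\opt(R(G),c)$, some point of $\opt(L(G),c)$ agrees with all integral coordinates of $x$.
\item Let $R(G)$ be $L(G)$ together with $3x_u+2x_v+2x_w\le3$ for every ordered triangle $(u,v,w)$. This formulation satisfies (S) and is autarkic with window $(0,1)$. For $c=(7,4,4)$, the unique optimum over $R(K_3)$ is $(1,0,0)$, whereas the unique optimum over $L(K_3)$ is $(\frac12,\frac12,\frac12)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

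\paragraph{Strong persistency.}
A formulation is strongly persistent if, whenever all optimal points of $R(G)$ have the same value $b\in\{0,1\}$ at a node, so do all optimal points of $X(G)$. The necessity part of Theorem~\ref{thm:main} also holds for this notion; see the remark after Claim~\ref{cl:int}.

\section{Proof of the main result}\label{sec:proof}

Fix a persistent formulation $R$ satisfying (S). We first record which values a variable can take in the relaxation when its value in the integer problem is determined. This gives two thresholds $p$ and $q$. We then show that attached graphs let us change the objective of the integer problem while a given point stays optimal for the relaxation. The rest of the proof distinguishes three cases according to the position of $p$ and $q$. We write $e_v$ for the unit vector of node $v$.

\subsection{The sets \texorpdfstring{$T_0$ and $T_1$}{T0 and T1}}

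An objective $c$ \emph{forces} a node $v$ to $b\in\{0,1\}$ if $y_v=b$ for all $y\in\opt(X(G),c)$. Let $T_b$ be the set of all numbers $x_v$, where $G$ is any graph, $c$ forces $v$ to $b$, and $x\in\opt(R(G),c)$. We call $(G,c,v,x)$ a \emph{witness} for $x_v\in T_b$.

\begin{claim}\label{cl:int}
$T_0$ is an interval containing $0$ but not $1$, and $T_1$ is an interval containing $1$ but not $0$.
\end{claim}

\begin{proof}
The one-node graph shows that $b\in T_b$, and persistency gives $1-b\notin T_b$. Let $(G,c,v,x)$ be a witness for $a\in T_0$, and let $0<a'<a$. The function $f(t):=\max\{c\tr\xi\mid\xi\in R(G),\ \xi_v=t\}$ is concave on $[0,1]$ and maximal at $a$. So it has a supergradient $s\ge0$ at $a'$. The objective $c-se_v$ still forces $v$ to $0$, and it has an optimal point with value $a'$ at $v$. The argument for $T_1$ is symmetric.
\end{proof}

This is the only place where persistency is used. Strong persistency would do as well: given a witness for $1-b\in T_b$, a small change of $c_v$ makes all optimal points of $R(G)$ take the value $1-b$ at $v$, while $v$ remains forced to $b$.

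Put $p:=\sup T_0$ and $q:=\inf T_1$. Then
\[
 [0,p)\subseteq T_0\subseteq\overline T_0:=[0,p]\qquad\text{and}\qquad(q,1]\subseteq T_1\subseteq\overline T_1:=[q,1].
\]

\begin{example}
Consider the clique relaxation of the stable set problem. On the $5$-cycle, give one node $v$ weight $0.9$ and the others weight $1$. Then $v$ is forced to $0$, but the all-$\frac12$ point is optimal. Hence $\frac12\in T_0$.
\end{example}

\subsection{Changing the objective vector}

A vector $\mu$ supported on the nodes is \emph{admissible} for $x$ if $\mu_v<0$ only when $x_v\in T_0$, and $\mu_v>0$ only when $x_v\in T_1$.

\begin{claim}\label{cl:key}
Let $x\in\opt(R(G),c)$ and let $\mu$ be admissible for $x$. If $c+\mu$ forces a node $u$ to $b$, then $x_u\in T_b$.
\end{claim}

\begin{proof}
For each node $v$ with $\mu_v\ne0$, take a witness $(G^v,c^v,v,x^v)$ for $x_v\in T_0$ if $\mu_v<0$, and for $x_v\in T_1$ if $\mu_v>0$. Choose these graphs so that they are pairwise disjoint and $G^v$ meets $G$ only in $v$. The number
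\[
 \max\{(c^v)\tr y\mid y\in X(G^v),\ y_v=1\}-\max\{(c^v)\tr y\mid y\in X(G^v),\ y_v=0\}
\]
has the sign of $\mu_v$. Scale $c^v$ so that it equals $\mu_v$.

Let $G^\star$ be the union of $G$ and all $G^v$, and let $c^\star:=c+\sum_vc^v$. By (S), the points $x$ and $x^v$ combine to a point of $R(G^\star)$, and this point is $c^\star$-optimal because it is optimal on each part. On the other hand, the restrictions to $G$ of the points of $\opt(X(G^\star),c^\star)$ are exactly the points of $\opt(X(G),c+\mu)$. So $c^\star$ forces $u$ to $b$, and we have a witness for $x_u\in T_b$.
\end{proof}

\begin{example}[continued]
On a triangle, $x=(\frac12,\frac12,0)$ is optimal for $c=(1,1,1)$. The vector $\mu=(-1,-1,0)$ is admissible, and $c+\mu$ forces the third node to $1$. So $0\in T_1$, and the clique relaxation is not persistent. This is essentially the construction of~\cite{RSWW}.
\end{example}

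\begin{claim}\label{cl:pin}
Let $x\in\opt(R(G),c)$, $y\in X(G)$ and $D\subseteq V(G)$, and suppose that $x_v\in T_{y_v}$ for all nodes $v\notin D$.
\begin{enumerate}
\item Suppose that for each $v\in D$ there is $b_v\in\{0,1\}$ with $x_v\in T_{b_v}\setminus T_{1-b_v}$. Let $y'$ arise from $y$ by setting each $v\in D$ to $b_v$. Then $y'\in X(G)$ and $c\tr y'\ge c\tr y$.
\item Suppose that $D=\{u\}$, that $y'\in X(G)$ arises from $y$ by flipping $u$, and that $x_u\notin T_{y'_u}$. Then $c\tr y'\le c\tr y$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\mu_v:=M(2y_v-1)$ for $v\notin D$. We will choose $|\mu_v|\le1$ on $D$. For large $M$, every point of $\opt(X(G),c+\mu)$ then agrees with $y$ on the nodes outside $D$.

For (i), give $\mu_v$ the sign of $2b_v-1$ for $v\in D$, and choose these entries generically, so that $c+\mu$ has a unique maximizer in $X(G)$. Since $\mu$ is admissible, Claim~\ref{cl:key} shows that this maximizer is $y'$. Thus $y'\in X(G)$ and $(c+\mu)\tr(y'-y)\ge0$. Now let the entries of $\mu$ on $D$ tend to $0$.

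For (ii), put $\mu_u:=0$. If $c\tr y'>c\tr y$, then $c+\mu$ forces $u$ to $y'_u$, contradicting Claim~\ref{cl:key}.
\end{proof}

\subsection{The case \texorpdfstring{$p>q$}{p>q}}

Here $W:=T_0\cap T_1$ is a window by Claim~\ref{cl:int}. Values below $W$ lie in $T_0\setminus T_1$, and values above $W$ lie in $T_1\setminus T_0$. Claim~\ref{cl:pin}(i) with $D=\{v\mid x_v\notin W\}$ states that $R(G)$ is $W$-autarkic.

\subsection{The case \texorpdfstring{$0<p\le q<1$}{0<p<=q<1}}

We show that $R$ is autarkic with window $W:=[p,q]$. The previous argument fails because no admissible vector can act on a coordinate strictly between $p$ and $q$. Instead, we move the optimal point to a place where the argument works, and then move it back. The following elementary form of Nagumo's invariance theorem~\cite{Nag} produces the moves.

\begin{lemma}\label{lem:seg}
Let $K$ be compact and convex, let $\Omega$ be open, and let $d$ be a vector such that $c\tr d\le0$ whenever $\opt(K,c)$ meets $\Omega$. If $\xi\in K$ and the segment from $\xi$ to $\xi+d$ lies in $\Omega$, then $\xi+d\in K$.
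\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{claim}\label{cl:move}
Let $w,w'\in X(G)$, $\xi\in R(G)$, $\tau\ge0$ and $\xi':=\xi+\tau(w'-w)$. Then $\xi'\in R(G)$ in each of the following situations:
\begin{enumerate}
\item $\xi_v,\xi'_v\in\overline T_{w_v}$ for all nodes $v$;
\item $w'$ arises from $w$ by flipping one node $u$, we have $\xi_u,\xi'_u\in[p,q]$, and $\xi_v\in\overline T_{w_v}$ for all nodes $v\ne u$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Omega$ be the open convex set given by $x_v<p$ if $w_v=0$ and $x_v>q$ if $w_v=1$. In situation~(ii), replace the condition at $u$ by $x_u<q$ if $w_u=0$ and $x_u>p$ if $w_u=1$. If $\opt(R(G),c)$ meets $\Omega$, then $c\tr w'\le c\tr w$. In (i) this is Claim~\ref{cl:pin}(i) with $D=V(G)$ and $y=w'$, and in (ii) it is Claim~\ref{cl:pin}(ii) with $y=w$.

Since $p>0$ and $q<1$, the points $(1-\varepsilon)\xi+\varepsilon w$ and $(1-\varepsilon)\xi'+\varepsilon w$ lie in $\Omega$ for $0<\varepsilon<1$. The first is in $R(G)$, and so is the second by Lemma~\ref{lem:seg}. Let $\varepsilon\to0$.
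\end{proof}

Now fix $c$, a point $x\in\opt(R(G),c)$ and $y\in X(G)$. Put
\[
 I:=\{v\in V(G)\mid x_v\notin W\}\qquad\text{and}\qquad Y:=\{w\in X(G)\mid w^x=w\}.
\]

\begin{claim}\label{cl:feas}
We have $y^x\in X(G)$, and hence $y^x\in Y$.
\end{claim}

\begin{proof}
For QBP there is nothing to prove. For stable sets, suppose that $y^x_u=y^x_v=1$ for an edge $uv$. Since $y$ is stable, we may assume $x_u>q$, and in any case $x_v\ge p$. Moving $x$ slightly towards $e_v$ gives $\xi\in R(G)$ with $\xi_u>q$ and $\xi_v>p$. This point is optimal for the zero objective. The vector $e_u$ is admissible for it and forces $v$ to $0$. Claim~\ref{cl:key} gives $\xi_v\le p$, a contradiction.
\end{proof}

Call a pair $(\xi,w)\in R(G)\times Y$ \emph{aligned} if $\xi_v\in\overline T_{w_v}$ for all $v\in I$ and $\xi_v=p+(q-p)w_v$ for all nodes $v\notin I$.

\begin{claim}\label{cl:corner}
There is an aligned pair $(x^\circ,w^\circ)$ with $x^\circ\in\opt(R(G),c)$ and $x^\circ_v=x_v$ for all $v\in I$.
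\end{claim}

\begin{proof}
Let $B$ be the set of all vectors $\xi$ with $\xi_v=x_v$ for $v\in I$ and $\xi_v\in W$ for the other nodes. Choose objectives $c^n\to c$ that are injective on $X(G)$. Let $\xi^n$ maximize the concave differentiable function
\[
 (c^n)\tr\xi-n\dist(\xi,B)^2
\]
over $R(G)$. Comparing with $x\in B$ shows that $\dist(\xi^n,B)\to0$ and $(c^n)\tr\xi^n\ge(c^n)\tr x$. So along a subsequence, $\xi^n$ converges to a point $x^\circ\in B\cap\opt(R(G),c)$.

The point $\xi^n$ is optimal for the gradient $c^n+\lambda^n$ of the above function at $\xi^n$. Let $N:=\{v\in V(G)\mid\xi^n_v\notin W\}$. For large $n$ we have $I\subseteq N$, and then $\lambda^n$ is supported on $N$. For $v\in N$, the value $\xi^n_v$ lies in $T_0$ or in $T_1$. So the vectors supported on $N$ that are admissible for $\xi^n$ contain an orthant of $\R^N$. For a generic $\mu$ in this orthant, $c^n+\lambda^n+\mu$ is injective on $X(G)$: two points that differ on $N$ are separated by $\mu$, and two points that agree on $N$ are separated by $c^n$. Let $w^n$ be its unique maximizer in $X(G)$. By Claim~\ref{cl:key}, $\xi^n_v\in T_{w^n_v}$ for every node $v$.

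Pass to a subsequence on which $w^n=w^\circ$ is constant. Then $x^\circ_v\in\overline T_{w^\circ_v}$ for every node $v$. On $I$, this says that $w^\circ\in Y$. Outside $I$ we have $x^\circ_v\in[p,q]$, so it says that $x^\circ_v=p+(q-p)w^\circ_v$.
\end{proof}

\begin{claim}
We have $c\tr y^x\ge c\tr y$.
\end{claim}

\begin{proof}
Any two points of $Y$ are connected within $Y$ by flips of single nodes outside $I$, via the point that is $0$ on all these nodes. Applying Claim~\ref{cl:move}(ii) with $\tau=q-p$ to each flip yields:
\begin{equation}\label{eq:transport}
 \text{if $(\xi,w)$ is aligned and $w'\in Y$, then $\big(\xi+(q-p)(w'-w),\,w'\big)$ is aligned.}
\end{equation}
By Claims~\ref{cl:feas} and~\ref{cl:corner}, the pair $(\xi,y^x)$ with $\xi:=x^\circ+(q-p)(y^x-w^\circ)$ is therefore aligned.

The points $y$ and $y^x$ differ only at nodes $v\in I$, and there $\xi_v=x_v$ lies strictly outside $[p,q]$. Hence for small $\tau>0$, Claim~\ref{cl:move}(i) shows that $\xi+\tau(y-y^x)$ lies in $R(G)$, and it forms an aligned pair with $y^x$. Applying~\eqref{eq:transport} with $w'=w^\circ$ gives
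\[
 x^\circ+\tau(y-y^x)\in R(G).
\]
Since $x^\circ$ is $c$-optimal, $c\tr(y-y^x)\le0$.
\end{proof}

Thus $R$ is autarkic in this case as well.

\subsection{The case \texorpdfstring{$p=0$ or $q=1$}{p=0 or q=1}}

This is the only remaining case, and it produces the exceptions in Theorem~\ref{thm:main}.

\begin{claim}
For the stable set problem, $p<1$ and $R\equiv P_p$.
\end{claim}

\begin{proof}
Let $(G,c,v,x)$ be a witness for $a\in T_1$. Attach a new node $u$ to $v$, with a positive weight so small that $v$ is still forced to $1$. Then $u$ is forced to $0$. By (S), we can extend $x$ by $x_u=1-a$. Since $x$ is optimal on $G$, every optimal point on the new graph has value at least $1-a$ at $u$. Hence $p\ge1-q$. It follows that $q=1$ in the present case, so $T_1=\{1\}$.

Now let $G$ be any graph. If $c$ has a unique maximizer $y$ in $X(G)$, then every $x\in\opt(R(G),c)$ has $x_v=1$ where $y_v=1$ and $x_v\le p$ elsewhere. So $x\in(1-p)y+p[0,1]^{V(G)}$. Such objectives are dense, and hence $R(G)\subseteq P_p(G)$.

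Conversely, every vertex $t$ of $P_p(G)$ lies in the unit cube and satisfies $t_v\le p$ outside some stable set $S$. Suppose that $t\notin R(G)$. Let $x$ be the point of $R(G)$ nearest to $t$, and put $c:=t-x\neq0$, so that $x\in\opt(R(G),c)$.

Assume that $c_u>0$ for some node $u$, and choose $u\in S$ if possible. Every $v\notin S\cup\{u\}$ with $c_v>0$ has $x_v<p$. So the vector $\mu$ that equals $-c_v$ on these nodes and $0$ elsewhere is admissible. The positive entries of $c+\mu$ form a stable set containing $u$, so $u$ is forced to $1$. Claim~\ref{cl:key} gives $x_u=1$, contradicting $x_u<t_u$.

Hence $c\le0$. Since $0\in R(G)$, we have $c\tr x\ge0$, so $x_v=0$ whenever $c_v<0$. But then $c_v=t_v\ge0$, a contradiction. Thus $R\equiv P_p$. Finally, $p<1$ because $(1,1)\notin R(K_2)$.
\end{proof}

\begin{claim}
For QBP, $R\equiv P$.
\end{claim}

\begin{proof}
Complementing all variables is an affine automorphism of $X(G)$ that preserves (S) and exchanges the roles of $0$ and $1$. So we may assume $p=0$, that is, $T_0=\{0\}$.

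On $K_2$, the objective $-\varepsilon(x_u+x_v)-x_{uv}$ with $\varepsilon>0$ forces both nodes to $0$. Hence the origin maximizes it over $R(K_2)$. Letting $\varepsilon\to0$ shows that $x_{uv}\ge0$ is valid for $R(K_2)$. For $a\in T_1$, the point $(x_u,x_v,x_{uv})=(a,1-a,0)$ therefore maximizes $-x_{uv}$. The vector $e_u$ is admissible for it, and $x_u-x_{uv}$ forces $v$ to $0$. Claim~\ref{cl:key} gives $1-a\in T_0$. So $T_1=\{1\}$.

Consequently, on any graph, if $c$ has a unique maximizer $y$ in $X(G)$, then every point of $\opt(R(G),c)$ has the node coordinates of $y$ and thus equals $y$. Such objectives are dense, so $R(G)=P(G)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Necessity of conditions}\label{sec:nec}

We first check that the exceptional formulations have to be listed. For QBP, $P$ is not autarkic by the proof of Corollary~\ref{cor:facet}.

\begin{proposition}
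For every $\gamma\in[0,1)$, $P_\gamma$ is a stable set formulation that satisfies (S) and is not autarkic.
\end{proposition}

\begin{proof}
Since $P(G)$ is down-closed, a point $x$ of the unit cube lies in $P_\gamma(G)$ if and only if the vector with entries $\max\{x_v-\gamma,0\}/(1-\gamma)$ lies in $P(G)$. So $P_\gamma$ is a formulation and inherits (S) from $P$.

Suppose that $P_\gamma(K_3)$ is $W$-autarkic, and let $c=(1,1,1)$. The optimal point $(1,\gamma,\gamma)$ and $y=e_2$ show that $\gamma$ lies below $W$. For $t\in W$, the point $x=(t,1+\gamma-t,\gamma)$ is optimal too. If $x_2$ lies above $W$, then $(e_1)^x$ is not stable. Otherwise $(e_3)^x=0$ is worse than $e_3$.
\end{proof}

Next, (S) cannot be weakened to either of its two inclusions. In particular, Theorem~\ref{thm:main} fails under (B) and (C) alone.

\begin{proposition}
There are two persistent stable set formulations that are neither autarkic nor of the form $P_\gamma$. The first satisfies (B) and ``$\subseteq$'' in (S), and the second satisfies ``$\supseteq$'' in (S).
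\end{proposition}

\begin{proof}
The first is $\frac12P+\frac12Q$, where $Q$ is the clique relaxation. It is persistent by the argument given for $P_\gamma$. Its projection onto an induced subgraph and its section by the corresponding coordinate subspace both equal the formulation of that subgraph. This gives ``$\subseteq$'' and (B). The second, taken from~\cite{RSWW}, equals $P$ on $K_3$ and $L$ on all other graphs. Both formulations are exact on $K_3$, so they are not autarkic and differ from $P_\gamma$ for $\gamma>0$. Neither is exact on the $5$-cycle.
\end{proof}

Without any structural hypothesis, a weaker conclusion survives: a persistent formulation that satisfies the triangle inequalities is computationally hard.

\begin{proposition}
Let $R$ be any persistent stable set formulation such that every $R(G)$ satisfies all edge and triangle inequalities. Then it is $\mathsf{NP}$-hard to decide whether $\max\{c\tr x\mid x\in R(G)\}\ge\beta$.
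\end{proposition}

\begin{proof}
We reduce from $3$-colorability of a graph $H$ with $n$ nodes. The graph $G$ has a node $r$ and, for each $i\in V(H)$, five nodes $i_1,i_2,i_3,s_i,t_i$. Its edges are those of the $3n$ cliques $\{i_1,i_2,s_i\}$, $\{s_i,t_i\}$ and $\{t_i,i_3,r\}$, together with $i_kj_k$ for $ij\in E(H)$ and $k=1,2,3$. Let $c$ be twice the sum of the characteristic vectors of these cliques, minus $e_r$. Then $c\tr x\le6n-x_r$ on $R(G)$.

The stable sets that avoid $r$ and meet all $3n$ cliques correspond to the $3$-colorings of $H$. So the maximum is $6n$ if $H$ is $3$-colorable. Otherwise, stable sets avoiding $r$ have value at most $6n-2$, while $r$ together with all $s_i$ has value $6n-1$. Then $r$ is forced to $1$. By persistency no optimal point has $x_r=0$, so the maximum is less than $6n$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

On connected graphs, Theorem~\ref{thm:main} and Proposition~\ref{prop:obs}(ii) describe all non-exceptional persistent formulations satisfying (S): fix a window $W$, choose a $W$-autarkic set for every block, and combine these sets by $1$-sums. Proposition~\ref{prop:more} shows that the window $(0,1)$ leaves room for linear programs of polynomial size that fix variables which the edge relaxation cannot fix. We do not know how large this gain can be, nor whether Proposition~\ref{prop:more}(i) has a counterpart for QBP.

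\appendix

\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:seg}]
Suppose that $\xi+d\notin K$, and let $\xi^\circ$ be the last point of the segment that lies in $K$. For small $\delta>0$, let $x$ be the point of $K$ nearest to $\eta:=\xi^\circ+\delta d\notin K$. Projection onto $K$ is nonexpansive, so $\|x-\xi^\circ\|\le\delta\|d\|$ and hence $x\in\Omega$. Since $x\in\opt(K,c)$ for $c:=\eta-x\ne0$, we have $c\tr d\le0$. Thus $c\tr\eta\le c\tr\xi^\circ\le c\tr x$, contradicting $c\tr(\eta-x)=\|c\|^2>0$.
\end{proof}

\begin{proof}[Proof of (S) for the formulations in Corollary~\ref{cor:ex}]
The inclusion ``$\subseteq$'' is immediate in each case. We prove ``$\supseteq$'' for a $1$-sum at the node $v$.

(i) Level $t\ge1$ of the Lasserre hierarchy consists of the vectors $(\ell(x_u))_{u\in V(G)}$, where $\ell$ is a linear functional on the polynomials of degree at most $2t$, reduced by $x_u^2=x_u$ and by $x_ux_w=0$ for edges $uw$, such that $\ell(1)=1$ and $\ell(f^2)\ge0$ whenever $\deg f\le t$; see~\cite{Lau}. Level $1$ is the theta body.

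Let $\ell_1,\ell_2$ be such functionals for $G_1,G_2$ with $\ell_1(x_v)=\ell_2(x_v)$. By closedness we may assume that this value lies in $(0,1)$. Put $z_1:=x_v$, $z_0:=1-x_v$ and $a_b:=\ell_i(z_b)$. Let $\ell$ agree with $\ell_i$ on the monomials of $G_i$. For monomials $f_i$ of $G_i$ of degree less than $2t$, let
\[
 \ell(f_1f_2):=\sum_{b\in\{0,1\}}\ell_1(z_bf_1)\,\ell_2(z_bf_2)/a_b .
\]
These definitions are consistent, cover all monomials of degree at most $2t$, and respect the edge relations.

For positivity, choose linear maps $g_i$ from the polynomials of $G_i$ of degree at most $t$ to Euclidean spaces $H_i$ with $\langle g_i(f),g_i(f')\rangle=\ell_i(ff')$. The subspaces $H_i^b:=\{g_i(z_bf)\mid\deg f<t\}$, $b=0,1$, are orthogonal. Let $H_i'$ be the orthogonal complement of their sum. Embed $H_1$ and $H_2$ isometrically in
\[
 (H_1^0\otimes H_2^0)\oplus(H_1^1\otimes H_2^1)\oplus H_1'\oplus H_2'
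\]
by $h\mapsto h\otimes g_2(z_b)/\sqrt{a_b}$ on $H_1^b$, by $h\mapsto g_1(z_b)\otimes h/\sqrt{a_b}$ on $H_2^b$, and by the identity on $H_i'$. Represent a monomial $f$ of $G_i$ by the image of $g_i(f)$. Every other monomial of degree at most $t$ is a product $f_1f_2$ with $\deg f_i<t$; represent it by $\sum_bg_1(z_bf_1)\otimes g_2(z_bf_2)/\sqrt{a_b}$. By the formula for $\ell$, the inner product of two representing vectors is the value of $\ell$ on the product of the monomials. Hence $\ell(f^2)\ge0$.

(ii) Let $\alpha(U)$ be the stability number of $G[U]$, and put $U_i:=U\cap V(G_i)$. If $U_1$ has a maximum stable set avoiding $v$, then $\alpha(U)=\alpha(U_1)+\alpha(U_2\setminus\{v\})$, and symmetrically for $U_2$. Otherwise the maximum stable sets on both sides contain $v$, and the same equation holds. So every rank inequality $x(U)\le\alpha(U)$ is the sum of one for $G_1$ and one for $G_2$.

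(iii) Every cycle lies in $G_1$ or in $G_2$.

(iv) The two matrices agree on the indices $0$ and $v$. So their Gram vectors can be placed in a common space in such a way that the vectors for $0$ and $v$ coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:more}]
(i) By Proposition~\ref{prop:obs}(iii), $\theta:=\inf W=1-\sup W$ lies in $(0,\frac12]$. Put $I_0:=\{a\mid x_a<\theta\}$ and $I_1:=\{u\mid x_u>1-\theta\}$, and let $\delta_v>0$ be the distance from $x_v$ to $[\theta,1-\theta]$ for $v\in I_0\cup I_1$. By the edge inequalities, every neighbor $a$ of a node $u\in I_1$ lies in $I_0$ and has $\delta_a\ge\delta_u$. Call a pair $(A,B)$ with $A\subseteq I_0$ and $B\subseteq I_1$ \emph{closed} if $B$ contains all neighbors of $A$ in $I_1$.

For a closed pair, we can first lower the coordinates in $B$ to $1-\theta$ and then raise those in $A$ to $\theta$, one at a time, without leaving $R(G)$. To see this, let $\xi$ be optimal for some objective $c'$, and let $\hat y:=0^\xi$ be the stable set of nodes with values above $W$. If $\xi_u>1-\theta$, then autarky applied to $\hat y-e_u$ gives $c'_u\ge0$. If $\xi_a<\theta$ and all neighbors of $a$ have values less than $1-\theta$, then autarky applied to $\hat y+e_a$ gives $c'_a\le0$. So Lemma~\ref{lem:seg} yields both kinds of moves, after scaling the segment by $1-\varepsilon$ in the second case and passing to the limit in both. Optimality of $x$ now implies
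\begin{equation}\label{eq:closed}
 \sum_{a\in A}c_a\delta_a\le\sum_{u\in B}c_u\delta_u\qquad\text{for every closed pair }(A,B).
\end{equation}

Choose a closed pair maximizing $c(A)-c(B)$. For $r>0$, its nodes with $\delta_v\le r$ form a closed pair as well. So by maximality, its nodes with $\delta_v>r$ contribute a nonnegative amount to $c(A)-c(B)$. For small $r$ this amount is all of $c(A)-c(B)$. Integrating over $r$ and using~\eqref{eq:closed} gives $c(A)\le c(B)$. Hence this inequality holds for all closed pairs.

Finally, take $z\in\opt(L(G),c)$, and let $z'\in L(G)$ arise from it by setting $I_0$ to $0$ and $I_1$ to $1$. For $0<r<1$, the sets $A_r:=\{a\in I_0\mid z_a>r\}$ and $B_r:=\{u\in I_1\mid1-z_u>r\}$ form a closed pair. Therefore
\[
 c\tr z-c\tr z'=\int_0^1\big(c(A_r)-c(B_r)\big)\,dr\le0,
\]
and $z'$ is the required point.

(ii) The new inequalities are valid for $P(G)$ and are supported on triangles, so we have a formulation satisfying (S). For $W=(0,1)$, the edge inequalities ensure that $y^x$ is stable. A defining inequality that is tight at $x$ passes the autarky test if its variables are all integral or all fractional at $x$, because $y^x$ then agrees on them with $x$ or with $y$, respectively.

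No other case occurs. This is clear for bounds and edge inequalities. If a triangle has an integral and a fractional coordinate, then none of its coordinates is $1$ and one of them is $0$, and so
\[
 3x_u+2x_v+2x_w=x_u+2(x_u+x_v+x_w)<3.
\]
Thus $R$ is autarkic. For $c=(7,4,4)$ we have $c\tr x=2(3x_1+2x_2+2x_3)+x_1\le7$ on $R(K_3)$, with equality only at $(1,0,0)$. The only fractional vertex of $L(K_3)$ is $(\frac12,\frac12,\frac12)$, and it has value $7.5$.
\end{proof}

\end{document}
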